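\documentclass[aps,prd,10pt,a4paper,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Neff}{N_\text{eff}}
\newcommand{\MPl}{M_\text{Pl}}

\begin{document}

\title{A floor on $N_\text{eff}$ from Dirac neutrinos with spontaneously broken $B-L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauged $U(1)_{B-L}$ can protect the Dirac nature of neutrinos, but it also produces their right-handed partners $\nu_R$ in the early Universe. Measurements of $\Neff$ therefore limit the gauge coupling $g'$ from above, and in existing analyses the signal vanishes as $g'\to0$. We show that this escape is closed if the symmetry-breaking scalar was once in thermal contact with the Standard Model. The longitudinal $Z'$ is then a thermal relic, and its decays give more dark radiation the smaller $g'$ is. We derive a closed-form lower bound on $\Delta\Neff$ that includes quantum statistics and inverse decays. Its minimum over $g'$ is $0.013$ for $M_{Z'}\gtrsim1$~TeV, rising to $0.038$ for $\nu_R$ charges $(-4,-4,5)$ and to $0.08$--$0.13$ for masses of $30$--$200$~MeV. For a heavy $Z'$, current data give the \emph{lower} limit $g'>1.5\times10^{-9}\sqrt{M_{Z'}/\text{TeV}}$, which leaves a band of couplings about two orders of magnitude wide. Together with stellar cooling, the same argument leaves no allowed coupling for masses of $1$--$10$~keV.
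\end{abstract}

\maketitle

\section{Introduction}

The radiation density of the early Universe, expressed as an effective neutrino number $\Neff$, is now known to about two percent. This is enough to test whether the right-handed partners $\nu_R$ of Dirac neutrinos were ever in equilibrium with the Standard Model (SM). In this article we show that $\Neff$ also constrains gauge interactions of $\nu_R$ that are far too weak to thermalize them.

Suppose that the production of three $\nu_R$ ends when the SM plasma has $g_\star$ degrees of freedom, and that they then hold a fraction $r$ of their equilibrium energy density. Their contribution to $\Neff$ is
\begin{align}
\Delta\Neff=3\,r\left(\frac{10.75}{g_\star}\right)^{4/3},
\label{eq:DN}
\end{align}
which is at least $0.14$ for $r=1$. Abazajian and Heeck~\cite{AH} applied this to gauged $U(1)_{B-L}$, the simplest local symmetry that forbids Majorana masses. For a heavy gauge boson $Z'$ of mass $M$ they obtained $M/g'>14$~TeV from Planck data. They also forecast the limit
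\begin{align}
g'<2\times10^{-7}\sqrt{M/\text{TeV}}
\label{eq:AH}
\end{align}
for the time when thermal $\nu_R$ could be ruled out. Later work added out-of-equilibrium production~\cite{LRX,ARS}, the finite $Z'$ lifetime~\cite{ARS}, light gauge bosons~\cite{EK,LiXu}, and newer data together with thermal corrections~\cite{HL}.

All of these results are upper limits on $g'$. The $Z'$ bosons are made by their gauge interactions alone, so the signal disappears at small coupling. However, if $B-L$ is broken spontaneously, the longitudinal $Z'$ is a Goldstone boson, and the scalar potential thermalizes it at a rate that is not suppressed by $g'$. The gauge coupling only decides when this population decays, while the branching ratio into $\nu_R$ is fixed by anomaly cancellation. A small $g'$ then gives a late decay and a \emph{large} $\Delta\Neff$. Since a large $g'$ produces $\nu_R$ by freeze-in, $\Delta\Neff$ has a nonzero minimum in between.

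Several ingredients of this argument are known. Dark radiation from late decays goes back at least to Ref.~\cite{ST}, and thermal Goldstone bosons from the Higgs portal were discussed in Ref.~\cite{Weinberg}. Production of $B-L$ gauge bosons by the symmetry-breaking scalar appears in Refs.~\cite{IT,ESS}. Closest in spirit are studies of primordial majorons~\cite{EW,LiYu}, in particular the two-sided window on the lepton-number scale found by Li and Yu~\cite{LiYu}, and Krnjaic's study of light vectors from inflation~\cite{Krnjaic}. These concern decays into \emph{active} neutrinos after their decoupling. With Dirac neutrinos, decays at any earlier time count as well, so the effect extends to heavy gauge bosons. To our knowledge, the all-coupling inequality~\eqref{eq:main}, the floors in Table~\ref{tab:floor}, and the resulting lower limits on $g'$ have not been given before.

Section~\ref{sec:data} collects the measurements we use. In Sec.~\ref{sec:theory} we derive the bound and apply it to heavy and light gauge bosons, and Sec.~\ref{sec:conclusion} contains our conclusions.

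\section{Measuring \texorpdfstring{$N_\text{eff}$}{Neff}}
\label{sec:data}

Planck data on the cosmic microwave background (CMB), combined with baryon acoustic oscillations~\cite{Planck}, give $\Delta\Neff<0.28$ at $2\sigma$~\cite{AH}. The Atacama Cosmology Telescope lowered this to $0.17$~\cite{ACT}. Adding South Pole Telescope data and the primordial helium and deuterium abundances, Goldstein and Hill~\cite{GH} find $\Neff=2.990\pm0.070$ and
\begin{align}
\Delta\Neff<0.107\quad(95\%~\text{C.L.}).
\label{eq:GH}
\end{align}
Three thermal $\nu_R$ are thus disfavored, and Eq.~\eqref{eq:AH} has become an actual limit.

Equation~\eqref{eq:GH} applies to radiation that is already present during Big Bang nucleosynthesis (BBN). For radiation released later we use the Planck value. As future benchmarks we take $\Delta\Neff<0.06$ and $\Delta\Neff<0.027$, the design sensitivities of CMB-S4~\cite{S4} and CMB-HD~\cite{HD}.

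\section{Impact on gauged \texorpdfstring{$B-L$}{B-L}}
\label{sec:theory}

We consider two anomaly-free charge assignments for the $\nu_R$. One is the usual $(-1,-1,-1)$, for which a scalar of charge four can break $B-L$ without inducing Majorana masses~\cite{HR}. The other is $(-4,-4,5)$, which is often used to explain small Dirac masses~\cite{MS}. Our conclusions depend on the following assumptions:
\begin{enumerate}
\item The Universe is radiation dominated after reheating, and no entropy is released except by the $Z'$ itself.
\item The Goldstone mode was once in equilibrium with the SM and decoupled at $T\gg M$, with at most $106.75$ degrees of freedom in the plasma. \emph{This is our one physical assumption beyond those of Refs.~\cite{AH,ARS,HL}.} We quantify it in Sec.~\ref{sec:relic}.
\item The $Z'$ decays only into SM fermions and $\nu_R$, and kinetic mixing is negligible. Except for keV masses, which we treat separately, its lifetime is below about $0.1$~s, so the active neutrinos still thermalize.
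\item We keep decays and inverse decays at leading order and take $g_\star$ to be constant while they occur. In the Pauli-blocking and inverse-decay terms, the $\nu_R$ have a Fermi--Dirac distribution with a common temperature $T_R$ fixed by their energy density, as in Ref.~\cite{HL}. No ansatz is made for the $Z'$ spectrum.
\end{enumerate}
A longer-lived $Z'$ would carry the energy of about $0.02\,M/T$ neutrino species during weak freeze-out. For $M\gtrsim30$~MeV this is far more than BBN allows, and we do not study that regime further.

\subsection{The longitudinal \texorpdfstring{$Z'$}{Z'} as a thermal relic}
\label{sec:relic}

Let $\phi=(v+\sigma)e^{iG/v}/\sqrt2$ have charge $q_\phi$, so that $M=q_\phi g'v$. With the Higgs doublet $\Phi$, the potential contains
\begin{align}
V\supset\lambda\left(|\phi|^2-\tfrac{v^2}{2}\right)^2+\lambda_p\left(|\phi|^2-\tfrac{v^2}{2}\right)|\Phi|^2 ,
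\end{align}
and $m_\sigma^2=2\lambda v^2$. No internal symmetry forbids $\lambda_p$. At $T\gg M$ the longitudinal $Z'$ is equivalent to $G$.

Integrating out $\sigma$ gives the operator $-\lambda_p(\partial G)^2|\Phi|^2/m_\sigma^2$. Summed over the four Higgs components, the cross section for $GG\to\Phi\Phi^\dagger$ is $\lambda_p^2s/(8\pi m_\sigma^4)$. With Boltzmann statistics the rate per particle is then $3\lambda_p^2T^5/(\pi^3m_\sigma^4)$. It exceeds the Hubble rate $H=3.42\,T^2/\MPl$, where $\MPl=2.435\times10^{18}$~GeV, above
\begin{align}
T_G\simeq2\times10^9~\text{GeV}\left(\frac{\lambda}{\lambda_p}\right)^{2/3}\left(\frac{v}{10^{11}~\text{GeV}}\right)^{4/3}.
\label{eq:TG}
\end{align}
This estimate holds for $T_G\ll m_\sigma$. If the Universe reached $T\sim m_\sigma$, it is enough that the widths $\Gamma(\sigma\to GG)=\lambda m_\sigma/16\pi$ and $\Gamma(\sigma\to\Phi\Phi^\dagger)=\lambda_p^2m_\sigma/(16\pi\lambda)$ both exceed $H$. This requires only $\min(\lambda,\lambda_p^2/\lambda)\gtrsim170\,m_\sigma/\MPl$.

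For quartic couplings of ordinary size, assumption~2 therefore holds whenever reheating came within one or two orders of magnitude of the breaking scale. As for any heavy scalar, such a $\lambda_p$ implies a tuned Higgs mass. Our statements about arbitrary $g'$ always refer to couplings for which assumption~2 holds. Equivalently, a point that we exclude can be rescued by a reheating temperature below $T_G$.

From now on we use comoving units in which $aT=1$ for the unperturbed plasma at the time of the decays. The SM then has energy $R_0=\pi^2g_\star/30$. By entropy conservation, the number and mean energy of the primordial $Z'$ bosons are at least
\begin{align}
N_0=\frac{\zeta(3)}{\pi^2}\frac{g_\star}{106.75}\,,\quad
\epsilon_0=\frac{\pi^4}{30\zeta(3)}\left(\frac{g_\star}{106.75}\right)^{1/3}.
\label{eq:N0}
\end{align}
Any additional Goldstone bosons from $\sigma$ decays strengthen our bounds.

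\subsection{Right-handed neutrinos from \texorpdfstring{$Z'$}{Z'} decays}
\label{sec:bound}

Each light Weyl fermion of charge $q$ contributes $q^2g'^2M/24\pi$ to the width $\Gamma$ of every $Z'$ polarization. The SM has $\sum q^2=13$ above the top threshold and $\sum q^2=5$ between the electron and muon thresholds. The $\nu_R$ add $3$ or $57$, which fixes their branching ratio $b$. The gauge coupling enters only through
\begin{align}
K\equiv\frac{\Gamma}{H_M}\,,\qquad H_M\equiv\sqrt{\frac{\pi^2g_\star}{90}}\,\frac{M^2}{\MPl}\,.
\end{align}
Let $f=21r/(4g_\star+21r)$ be the final share of the $\nu_R$ in the total radiation density. We will show that for every $K$ either $r\geq1$ or
\begin{align}
f\geq\frac{b\,(W-r^{3/2}E)}{R_0+W-E}\,,
\label{eq:main}
\end{align}
where
\begin{align}
W&=N_0\sqrt{\epsilon_0^2+\frac{\pi}{2K}}+N_1\sqrt{\epsilon_1^2+\frac{\pi}{2K}}\,,\label{eq:W}\\
N_1&=0.539\,(1-b)K\,,\quad\epsilon_1=5.35\,,\quad E=N_1\epsilon_1\,.\label{eq:N1}
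\end{align}
Here $N_1$ and $E$ are the number and energy of the $Z'$ bosons made by freeze-in. The quantity $W$ is a lower bound on the energy that both populations release.

Define $z=Ma$. A $Z'$ with comoving momentum $k$ has comoving energy $\epsilon=\sqrt{k^2+z^2}$ and proper time $d\tau=(z/\epsilon)\,dt$. The occupation number $F_j$ of polarization $j$ obeys
\begin{align}
\frac{dF_j}{d\tau}={}&(1-b)\Gamma\,\big\langle nn'-F_j(1-n-n')\big\rangle_j\nonumber\\
&+b\Gamma\,\big\langle hh'-F_j(1-h-h')\big\rangle_j\,.
\label{eq:Boltzmann}
\end{align}
The functions $n,n'$ and $h,h'$ are the SM and $\nu_R$ occupation numbers at the two daughter momenta $p,p'$, and $\langle\,\cdot\,\rangle_j$ averages over the decay angle. For given $n$ and $h$ this equation is linear in $F_j$, so we can follow the bosons from each source separately. Their decay rate is at most $\Gamma$. As long as $T_R\leq T$ we have $h\leq n$, and at least a fraction $b$ of the decays at any momentum go into $\nu_R$.

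\emph{Energy released per boson.} The total comoving energy starts above $R_0$ and never decreases, because collisions conserve it and the expansion raises $\epsilon$. Hence $H\geq H_M/z^2$ at all times, even if the $Z'$ comes to dominate. Along each trajectory,
\begin{align}
\frac{d\epsilon^2}{d\tau}=2z^2H\,\frac{\epsilon}{z}\geq2H_M\,.
\label{eq:growth}
\end{align}
A boson created with energy $\epsilon$ survives for a proper time $\tau$ with probability at least $e^{-\Gamma\tau}$. Its mean energy at decay is therefore at least
\begin{align}
\int_0^\infty\!dx\,e^{-x}\sqrt{\epsilon^2+\frac{2x}{K}}\;\geq\;\sqrt{\epsilon^2+\frac{\pi}{2K}}\,.
\label{eq:perboson}
\end{align}
The last step is the triangle inequality for the average of the vector $(\epsilon,\sqrt{2x/K})$, with $\int_0^\infty dx\,e^{-x}\sqrt x=\sqrt\pi/2$. The result is convex in $\epsilon$, so it also holds for a population if $\epsilon$ is replaced by its mean. This gives the two terms of Eq.~\eqref{eq:W}.

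\emph{Freeze-in.} Summed over polarizations the decay is isotropic, and the $nn'$ term of Eq.~\eqref{eq:Boltzmann} creates bosons at the rate
\begin{align}
\frac{dN_1}{dt}=\frac{3(1-b)\Gamma z}{2\pi^2}\iint_{4pp'>z^2}\!dp\,dp'\,n(p)\,n(p')\,.
\label{eq:source}
\end{align}
An extra factor $p+p'$ gives the rate for $E$. In these source integrals, and only there, we use the unperturbed background, with $n(p)=1/(e^p+1)$ and $dt=z\,dz/H_M$. The $z$ integral gives $\frac83(pp')^{3/2}$, and the momentum integrals then factorize:
\begin{align}
N_1=\frac{9\,\eta(5/2)^2}{4\pi}(1-b)K\,,\qquad\epsilon_1=\frac{5\,\eta(7/2)}{\eta(5/2)}\,.
\end{align}
With the Dirichlet eta function values $\eta(5/2)=0.8672$ and $\eta(7/2)=0.9276$ this is Eq.~\eqref{eq:N1}. The implied Fermi--Dirac factor in $E$, $\eta(5/2)\eta(7/2)=0.80$, agrees with Ref.~\cite{ARS}.

\emph{Energy balance.} Let $R$ and $R_\text{SM}$ be the comoving energies of the $\nu_R$ and the SM. Suppose that $T_R\leq T$ at all times after some $t_1$. For this period, let $\mathcal E$ and $X$ be the energies that SM pairs and $\nu_R$ pairs convert into $Z'$ bosons. The two source terms have the same form and $h\leq n$, so
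\begin{align}
(1-b)X\leq b\,\mathcal E\,.
\label{eq:X}
\end{align}
The bosons made from $\nu_R$ pairs release an energy $D_X\geq X$, and all others release $D\geq\mathcal E$. Thus $R$ grows by at least $b(D+D_X)-X$, while $R+R_\text{SM}$ grows by $D+D_X-X-\mathcal E$. For a constant $0<c<b$, the combination $Q=R-c\,(R+R_\text{SM})$ then satisfies
\begin{align}
Q(\infty)-Q(t_1)\geq(b-c)D+c\,\mathcal E-(1-b)X\geq0\,.
\label{eq:Q}
\end{align}

Now assume $r<1$. The equilibrium share $f_\text{eq}=21/(4g_\star+21)$ is smaller than $b$ in all cases we consider. If the share of the $\nu_R$ had ever exceeded its final value $f$, it would have crossed some value $c$ with $f<c<f_\text{eq}$ for a last time $t_1$. After that time $T_R<T$, and we would have $Q(t_1)=0>Q(\infty)$, contradicting Eq.~\eqref{eq:Q}. Hence $T_R/T\leq r^{1/4}$ throughout.

Rescaling $p$, $p'$, and $z$ in Eq.~\eqref{eq:source} shows that the time-integrated energy source scales with the sixth power of the temperature. Over the full history, Eq.~\eqref{eq:X} therefore improves to $(1-b)X\leq b\,r^{3/2}E$. We now apply Eq.~\eqref{eq:Q} from the initial time with $c=f$. Then $Q$ runs from $-fR_0$ to zero, $\mathcal E=E$, and $D\geq W$, so
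\begin{align}
fR_0\geq(b-f)W+fE-b\,r^{3/2}E\,.
\end{align}
This is Eq.~\eqref{eq:main}.

If we use only Eq.~\eqref{eq:X}, the freeze-in terms cancel and leave
\begin{align}
W_0\equiv N_0\sqrt{\epsilon_0^2+\frac{\pi}{2K}}\leq\frac{fR_0}{b-f}\,.
\label{eq:lower}
\end{align}
This version does not rely on the unperturbed background. It fully accounts for the heating of the SM by the decays.

Let us estimate the effect of our approximations. The perturbed temperature and expansion rate lower the source in Eq.~\eqref{eq:source} by a fraction of at most about $(5E/4+W/2)/R_0$. This is below $4\%$ at the minima found below, and the floors change by about half as much.

The Fermi--Dirac ansatz enters only through $h\leq n$ and the term $r^{3/2}E$, which is at most about $3\%$ of $W$ at the minima. The true $\nu_R$ spectrum from late decays can exceed $n$ at large momenta, but it is very dilute there. Decays at rest give $p=z/2$ and
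\begin{align}
h\simeq\frac{16\pi^2}{3}\,\frac{bN_0K}{z}\,e^{-Kz^2/2},
\end{align}
typically a few times $10^{-6}$ at our lower limit on $g'$. We have not computed higher-order SM corrections to the rates.

\subsection{Heavy gauge bosons}

The two terms of $W$ pull in opposite directions. Dropping $\epsilon_0$ and $\epsilon_1$, the primordial term scales as $1/g'$ and the freeze-in term as $g'$. Their sum has the minimum $\sqrt{2\pi N_0N_1/K}$, which does not depend on $g'$ and gives the estimate
\begin{align}
\Delta\Neff\gtrsim0.35\,b\sqrt{1-b}\left(\frac{10.75}{g_\star}\right)^{5/6}.
\label{eq:estimate}
\end{align}
If the primordial population is diluted, for instance by additional heavy particles in the plasma, this estimate falls only with the square root of the dilution factor. Minimizing the full expression~\eqref{eq:main} gives the floors in Table~\ref{tab:floor}.

\begin{table}[t]
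\caption{Minimum of the bound~\eqref{eq:main} over the gauge coupling, with the values of $K$ and $W$ at which it is reached. The choice $g_\star=17.25$ counts muons and pions as relativistic.}
\label{tab:floor}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M$ & $g_\star$ & $b$ & $K$ & $W$ & $\Delta\Neff$\\
\hline
\multicolumn{6}{c}{charges $(-1,-1,-1)$}\\
$\gtrsim1$~TeV & 106.75 & $3/16$ & 0.09 & 0.873 & 0.013\\
$\simeq200$~MeV & 17.25 & $3/8$ & 0.033 & 0.236 & 0.080\\
30--50~MeV & 10.75 & $3/8$ & 0.023 & 0.179 & 0.11\\
\hline
\multicolumn{6}{c}{charges $(-4,-4,5)$}\\
$\gtrsim1$~TeV & 106.75 & $57/70$ & 0.24 & 0.595 & 0.038\\
$\simeq200$~MeV & 17.25 & $57/62$ & 0.13 & 0.110 & 0.094\\
30--50~MeV & 10.75 & $57/62$ & 0.10 & 0.080 & 0.13\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $M\gtrsim1$~TeV and the usual charges we have
\begin{align}
K=1.51\times10^{14}\,g'^2\,\frac{\text{TeV}}{M}\,,
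\end{align}
together with $R_0=35.1$, $N_0=0.122$, and $\epsilon_0=2.70$. The measurement~\eqref{eq:GH} means $r<0.761$ and $f<0.0361$. Equation~\eqref{eq:lower} then requires $W_0<8.37$, or $K>3.3\times10^{-4}$, and hence
\begin{align}
g'>1.5\times10^{-9}\sqrt{M/\text{TeV}}\,.
\label{eq:glower}
\end{align}
If $g_\star$ drops before the decays end, both $a^2H$ and the comoving energy of the SM increase, which only strengthens this limit.

At this coupling, freeze-in alone gives $\Delta\Neff\sim10^{-4}$, far below any planned sensitivity. The limit is also specific to light $\nu_R$. Without them, the same relic would only have to decay before BBN, which requires $g'\gtrsim2\times10^{-13}\sqrt{\text{TeV}/M}$. This is four orders of magnitude weaker at $M=1$~TeV, and more so at larger masses.

Combining Eqs.~\eqref{eq:AH} and~\eqref{eq:glower}, the breaking scale must lie in the range
\begin{align}
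5\times10^9~\text{GeV}\lesssim\frac{q_\phi v}{\sqrt{M/\text{TeV}}}\lesssim7\times10^{11}~\text{GeV}.
\end{align}
For $M=1$~TeV, $q_\phi=4$, and $\lambda\sim\lambda_p$, the upper end corresponds to $T_G\simeq4\times10^9$~GeV. Equation~\eqref{eq:glower} thus removes parameter space as soon as the reheating temperature exceeds this value.

Table~\ref{tab:window} shows how the band narrows with better data. Its upper edges are conservative by-products of Eq.~\eqref{eq:main} and are not meant to supersede the numerical analyses of Refs.~\cite{ARS,HL}. For the usual charges the floor of $0.013$ is below planned sensitivities, and a band one order of magnitude wide would survive CMB-HD. For charges $(-4,-4,5)$ the floor is $0.038$, so a null result at that level would exclude the scenario for \emph{every} coupling.

\begin{table}[t]
\caption{Values of $g'/\sqrt{M/\text{TeV}}$, in units of $10^{-9}$, that are compatible with Eq.~\eqref{eq:main} for $M\gtrsim1$~TeV. Without the primordial population, every interval would extend down to zero.}
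\label{tab:window}
\begin{ruledtabular}
\begin{tabular}{lcc}
Limit on $\Delta\Neff$ & $(-1,-1,-1)$ & $(-4,-4,5)$\\
\hline
0.107 (current) & 1.5--230 & 3.7--100\\
0.06 & 2.9--120 & 7.2--46\\
0.027 & 7.0--64 & none\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Light gauge bosons}

Below the muon threshold the floor is much higher, because the $\nu_R$ are produced after the QCD crossover and $b$ is larger. For $M=30$--$50$~MeV it is $0.11$ or $0.13$, just above the limit~\eqref{eq:GH}. We do not regard this as a firm exclusion. The margin is small, muons and pions lower the floor by several percent, and the $Z'$ lifetime at the minimum, $0.03$--$0.07$~s, is close to neutrino decoupling. A limit $\Delta\Neff<0.06$, on the other hand, would lie below the floor for all masses between $30$ and $200$~MeV.

For keV masses the argument is simpler. The $Z'$ decays only into neutrinos, long after they have decoupled, and both chiralities count toward $\Neff$. At the couplings of interest its absorption by the electron--photon plasma is negligible. Collisions then conserve the total comoving energy of neutrinos and $Z'$ bosons, and the expansion adds to it through $d\epsilon/dt>0$.

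Whatever the neutrino spectra are, Eq.~\eqref{eq:Boltzmann} implies that $F_j$ is at least its initial value times $e^{-\Gamma\tau}$. By Eqs.~\eqref{eq:growth} and~\eqref{eq:perboson}, the final energy exceeds the standard one by at least $W_0$. One neutrino species has energy $7\pi^2/120$, so with $g_\star=10.75$ and $\epsilon_0=1.26$ we find
\begin{align}
\Delta\Neff\geq0.027\sqrt{1+\frac{\pi}{2K\epsilon_0^2}}\,.
\end{align}
For the usual charges, $K=0.073\,g'^2\MPl/M$. The Planck limit of $0.28$ then requires $K>0.009$, or
\begin{align}
g'>2\times10^{-13}\sqrt{M/\text{keV}}\,.
\label{eq:keV}
\end{align}
A $Z'$ that survives until the CMB epoch does not evade this conclusion, since its density would be $M/(170~\text{eV})$ times that of dark matter.

For $1~\text{keV}\lesssim M\lesssim10$~keV, the cooling of horizontal-branch stars and red giants requires $g'\lesssim10^{-14}$~\cite{APP,HardyLasenby,LiXuStars}. This is more than an order of magnitude below Eq.~\eqref{eq:keV}. No gauge coupling is left in this mass range.

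\subsection{St\"uckelberg masses and other sources}

Assumption~2 fails if $\lambda_p$ is tiny, if reheating stays below $T_G$, or if the $Z'$ has a St\"uckelberg mass and $B-L$ is unbroken~\cite{Heeck}. The limits above then do not apply. Equation~\eqref{eq:main} remains valid, however, for any other primordial $N_0$ and $\epsilon_0$.

One such source is inflation. If the $Z'$ is massive but light during inflation at Hubble rate $H_I$, and reheating ends before $H=M$, its longitudinal mode is produced with abundance~\cite{GMR}
\begin{align}
\frac{\Omega_{Z'}}{\Omega_\text{DM}}\simeq\sqrt{\frac{M}{6\times10^{-6}~\text{eV}}}\left(\frac{H_I}{10^{14}~\text{GeV}}\right)^2,
\end{align}
quoted as if it were stable. This corresponds to $\epsilon_0\simeq0$ and $N_0\simeq8\times10^{-3}\sqrt{\text{TeV}/M}\,(H_I/10^{14}~\text{GeV})^2$. For a heavy $Z'$ with the usual charges, Eq.~\eqref{eq:lower} gives
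\begin{align}
g'\gtrsim10^{-10}\left(\frac{H_I}{10^{14}~\text{GeV}}\right)^2 .
\end{align}
The mass drops out, as Krnjaic found for light vectors that decay after neutrino decoupling~\cite{Krnjaic}. With Dirac neutrinos, a limit of this form extends to the TeV scale and above.

\section{Conclusion}
\label{sec:conclusion}

Dirac neutrinos with gauged $B-L$ are usually reconciled with $\Neff$ by making the gauge coupling small. We have shown that this does not work if the symmetry is broken by a scalar that was once in thermal contact with the SM. Strong coupling then produces $\nu_R$ through freeze-in, and weak coupling produces them through the late decay of the longitudinal $Z'$. Equation~\eqref{eq:main} covers both regimes and the transition between them.

Present data already confine the coupling of a heavy $Z'$ to about two orders of magnitude and, together with stellar cooling, exclude masses of $1$--$10$~keV. A sensitivity of $\Delta\Neff\simeq0.06$ would test masses of $30$--$200$~MeV at every coupling, and $0.027$ would do the same for a heavy $Z'$ with charges $(-4,-4,5)$. In these cases future CMB measurements must either see the right-handed neutrinos or rule out the scenario.

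\end{document}
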